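\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}\newtheorem{Rem}{Remark}[section]
\newenvironment{Prob}[1]{\par\medskip\noindent{\bf\underline{Problem #1.}}\ }{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\title[Blow-up under the leak boundary condition]{Finite-time blow-up for the unforced two-dimensional Navier-Stokes equations under the leak boundary condition of friction type}
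\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the planar Navier-Stokes equations with no-slip walls and the leak boundary condition of friction type are not globally solvable in general, even without an external force.
In a class of bounded Lipschitz domains, smooth except at one point, and for every modulus of friction, we construct smooth initial velocities whose kinetic energy becomes infinite in finite time.
The singularity is modelled on a backward discretely self-similar solution in a thin wedge, which is obtained from a scalar parabolic equation for the flow across the wedge.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain whose boundary is the union of two disjoint nonempty closed sets $\Gamma_0$ and $\Gamma_1$. We study the Navier-Stokes equations
\begin{equation}\label{ns}
u'+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad \dv u=0,\qquad u(0)=u_0,
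\end{equation}
with $u=0$ on the wall $\Gamma_0$ and with the \emph{leak boundary condition of friction type} (LBCF)
\begin{equation}\label{lbcf}
u_\tau=0,\qquad |\sigma_n|\le g,\qquad \sigma_nu_n+g|u_n|=0\qquad\text{on }\Gamma_1 .
\end{equation}
Here $n$ is the outer unit normal, $u_n$ and $u_\tau$ are the normal and tangential parts of $u$, and $\sigma_n=-p+2\nu\,\partial_nu\cdot n$ is the normal stress. The fluid crosses $\Gamma_1$ only where $|\sigma_n|$ reaches the threshold $g$. For $g=0$ one has the linear condition $u_\tau=0$, $\sigma_n=0$.

Condition \eqref{lbcf} is due to Fujita \cite{F94}. Kashiwabara \cite{Kas} proved that strong solutions in two dimensions are global under the corresponding slip condition. Under \eqref{lbcf} he obtained them for a short time, or for small data. The obstruction is the term $\frac12\int_{\Gamma_1}u_n^3$ in the energy balance, which has no sign. The same term restricts the theory for pressure and do-nothing conditions \cite{HRT,Mar}. Szafraniec \cite{Sz} has recently obtained global weak solutions by adding to the leak law a dissipative term that dominates it.

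In the other direction, Lanzend\"orfer and Hron \cite{LH} found that radial flows in an annulus, with constant traction on both circles, can blow up. These explicit flows are incompatible with a no-slip wall. In the presence of such walls, blow-up has been observed numerically \cite{LH,VW}. The planar singularities of Gazzola \cite{Gaz} have another origin, namely a force that is not integrable enough.

The purpose of this paper is to prove blow-up with no-slip walls, with arbitrary friction, and with $f=0$. We exhibit a wedge $\Sigma$ with one straight side and one slightly wavy side, such that the following holds. If $\Gamma_1$ has a corner of the shape of $\Sigma$, however small, then there are a smooth $u_0$ and a time $T$ for which the unique solution satisfies
\[
\|u(t)\|_{L^2(\Omega)}^2\asymp\log\frac1{T-t},\qquad \|\nabla u(t)\|_{L^2(\Omega)}\asymp(T-t)^{-1/2}\qquad(t\uparrow T).
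\]
Thus there is no global solution even in the energy class. The corner is Lipschitz, so the Korn, Sobolev and trace inequalities used in \cite{Kas} all hold. It is nevertheless essential to our proof, and we do not obtain blow-up in a smooth domain. For smooth domains we deduce that there is no global a priori estimate which is stable under rounding off a corner.

The main step is the construction of a backward discretely self-similar solution in $\Sigma$, a variant of Leray's ansatz \cite{Ler}. When $\Sigma$ is thin, the Reynolds number $R$ of the flow across it obeys a scalar parabolic equation in the distance $r$ from the vertex. The state $R=0$ is stable. For large $R$, however, the waviness of the outflow side produces on average the equation $R_t=R_{rr}+\frac34r^{-2}R$, whose potential exceeds Hardy's threshold $\frac14r^{-2}$ (cf.\ \cite{BG}). We find a solution between the two regimes by a version of Krasnosel'ski\u\i's cone expansion argument \cite{Kra}. The idea of then cutting off a self-similar solution and correcting it by linear spectral theory comes from the work of Jia and \v Sver\'ak \cite{JS} and of Albritton, Bru\'e and Colombo \cite{ABC} on forward self-similar solutions.

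Section 2 introduces the wedge and the function spaces. Section 3 constructs the self-similar solution (Theorem \ref{T:ss}). Section 4 proves blow-up in bounded domains (Theorem \ref{T:main}). Section 5 discusses smooth domains.

\section{Preliminaries}
Since $\nu u(x,\nu t)$ solves the problem with viscosity $\nu$ and rescaled data whenever $u$ solves it with viscosity one, we take $\nu=1$. We write $B_r$ for the disc of radius $r$ about the origin.

Let $k\ge1$, and let $\e>0$ be small in terms of $k$. Identify $\R^2$ with $\mathbb C$ and put
\[
\vt(\zeta)=\zeta+\frac{\sin k\zeta}{2k},\qquad \Phi(\zeta)=\int_{-\infty}^\zeta e^{\vt},\qquad \Sigma=\{\Phi(s+i\e y)\mid s\in\R,\ 0<y<1\}.
\]
We have $\Phi(\zeta+2\pi/k)=\Lambda\Phi(\zeta)$ with $\Lambda=e^{2\pi/k}$, so $\Lambda\Sigma=\Sigma$. As $\operatorname{Re}\Phi'>0$ on the closed strip, $\Phi$ is injective there. The line $y=0$ is mapped onto the positive real axis. The line $y=1$ is mapped onto a curve whose angle of inclination $\operatorname{Im}\vt(s+i\e)$ is nonconstant and lies in $[\e/3,2\e]$. Hence $\Sigma$ is a Lipschitz epigraph in the direction $e^{i\e/6}$.

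We use $(s,y)$ as coordinates. Then $|x|\asymp e^s$, and the metric is $\rho^2(ds^2+\e^2dy^2)$ with $\rho=|\Phi'|$. Set $h=e^{\vt(s)}$, $\ell=\log\rho$ and $\kappa=\e^{-2}\ell_y$. By Taylor's formula,
\begin{equation}\label{geo}
\ell=\vt(s)+O(\e^2),\qquad \kappa=-y\vt''(s)+O(\e^2),
\end{equation}
and the same holds after differentiation. Also $\kappa=0$ at $y=0$, and $\frac12\le\vt'(s)\le\frac32$.

With unit coordinate vectors $e_s,e_y$, we write a vector field as
\[
v=\rho^{-1}(w\,e_s+\e^{-1}q\,e_y).
\]
It is solenoidal if $q_y=-\e^2w_s$, and $v_\tau=0$ on $\partial\Sigma$ if $w=0$ at $y=0,1$. Let $\av\cdot$ be the mean over $y\in(0,1)$. Solenoidal fields then correspond to unconstrained pairs $(R,w)$ through
\begin{equation}\label{q}
R=\av q,\qquad q=R-\e^2W_s,\qquad\text{where } W_y=w,\quad \av W=0 .
\end{equation}
If $\chi(s)$ is smooth and $\chi'$ has compact support, $v^\chi$ denotes the solenoidal field given by $(\chi R,\chi w)$. The difference $v^\chi-\chi v$ has components $(0,-\e^2\chi'W)$, so by \eqref{q}
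\begin{equation}\label{cut}
\|v^\chi-\chi v\|_{H^1}\le C(\chi,\e)\|v\|_{L^2(\{s\in\operatorname{supp}\chi'\})}.
\end{equation}

\begin{Def}
A bounded domain $\Omega$ is \emph{admissible} if it coincides with $\Sigma$ in some disc $B_r$, its boundary is smooth away from $0$, and $\Gamma_0$ is a nonempty union of components of $\partial\Omega$ not containing $0$.
\end{Def}
Every smooth domain with $\Gamma_0,\Gamma_1\neq\emptyset$ becomes admissible, up to a rigid motion, after a change inside an arbitrarily small disc centred on $\Gamma_1$.

Let $D$ be $\Sigma$ (with $\Gamma_0=\emptyset$) or a dilate $\lambda\Omega$ of an admissible domain. Put
\[
V(D)=\{v\in H^1(D)^2\mid \dv v=0,\ v=0\text{ on }\Gamma_0,\ v_\tau=0\text{ on }\Gamma_1\},
\]
and let $H(D)$ be its closure in $L^2$. With $e(v)$ the symmetric gradient, set $a_0(u,v)=2\int e(u):e(v)$ and $a_1(u,v,z)=\int(u\cdot\nabla v)\cdot z$. Let $A=A_D$ be the self-adjoint operator in $H(D)$ defined by $a_0$. We call $\Sigma_j=\{j<ks/2\pi<j+1\}=\Lambda^j\Sigma_0$ the \emph{cells} of $\Sigma$.

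\begin{Lem}\label{L:korn}
{\rm(i)} If $v\in H^1(\Sigma_j)^2$ and $v_\tau=0$ on $\partial\Sigma_j\cap\partial\Sigma$, then
\[
\int_{\Sigma_j}\big(|\nabla v|^2+|x|^{-2}|v|^2\big)\le C\int_{\Sigma_j}|e(v)|^2 .
\]

{\rm(ii)} On $V(D)$ we have $\|\nabla v\|_{L^2}^2\le Ca_0(v,v)$ and $\|v\|_{L^4}^2\le C\|v\|_{L^2}\|\nabla v\|_{L^2}$, with $C$ independent of $\lambda$.

{\rm(iii)} Smooth fields with bounded support that vanish near $0$ are dense in $V(D)$.
\end{Lem}
\begin{proof}
(i) A rigid motion normal to the straight side is a vertical translation or a rotation about a point of the real axis. Unless it vanishes, it is not normal to the other side, which is neither horizontal nor straight. Korn's inequality and compactness give the case $j=0$, and scaling gives the rest.

(ii) Both inequalities are dilation invariant, and they are standard on $\Omega$. On $\Sigma$, the first follows from (i). The second follows from its inhomogeneous form by applying the dilations $\Lambda^j$.

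(iii) By (i) and the rescaled form of \eqref{cut}, $v^\chi\to v$ when $\chi$ cuts off ever smaller neighbourhoods of $s=\pm\infty$. (In $\Omega$ we cut off only at the vertex.) Away from the vertex the boundary is smooth. After subtracting a smooth field with the same fluxes, one approximates the stream function in $H^2$ in the usual way, keeping its boundary conditions.
\end{proof}

By (ii), $|\int G\cdot v|\le C\|G\|_{L^{4/3}}\|v\|_{L^2}^{1/2}\|A^{1/2}v\|_{L^2}^{1/2}$. Duality and the spectral theorem therefore give, for $\gamma\ge0$ and uniformly in $D$,
\begin{equation}\label{sm}
t^{\gamma+1/4}\|A^\gamma e^{-tA}G\|_{L^2}+t^{1/2}\|e^{-tA}G\|_{L^4}+t^{3/4}\|\nabla e^{-tA}G\|_{L^2}\le C_\gamma\|G\|_{L^{4/3}} .
\end{equation}
On $\Omega$ we also have $\|v\|_{L^2(\Gamma_1)}^2\le C\|v\|_{L^2}\|\nabla v\|_{L^2}$. So \eqref{sm} holds for the functional $v\mapsto\int_{\Gamma_1}\xi v_n$, with $\|\xi\|_{L^2(\Gamma_1)}$ on the right.

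We shall use the local $L^{30}$ theory of scalar parabolic equations with Lipschitz leading coefficients and bounded lower-order ones \cite{LSU,Kry}. A right-hand side in $L^{30}$ gives $W^{2,1}_{30}$ bounds, up to a flat Dirichlet boundary. In one space dimension, a right-hand side $F_0+\partial_sF_1$ with $F_0,F_1\in L^{30}$ gives an $L^{30}$ bound for the gradient and a parabolic $C^{1/2}$ bound for the solution. The exponent $30$ is merely a convenient large number.

\section{Self-Similar Problem in the Wedge}
\subsection{Formulations}
In this section $t\le0$, $f=0$ and $g=0$. For a velocity with components $(w,q)$, put
\[
Z=\rho^{-2}(q_s-w_y),\qquad N=\rho^{-2}\big(wq_s-qw_s-\kappa(q^2+\e^2w^2)\big).
\]
The vorticity is $Z/\e$, and the two components of the momentum equation are
\begin{gather}
\begin{split}
&\e^2\rho^2w_t-\e^2w_{ss}-w_{yy}+qw_y\\
&\qquad=(q^2+\e^2w^2)\ell_s-\e^2ww_s-\e^2\rho^2p_s+2\e^2\kappa(q_s-w_y),
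\end{split}\label{w}\\
q_t+N+p_y=Z_s .\label{qe}
\end{gather}
For a solenoidal field with $u_\tau=0$ one has $\partial_nu\cdot n=-u_n\dv n$. Thus $\sigma_n=0$ means
\begin{equation}\label{pb}
p=p_b:=-2\kappa\rho^{-2}q\qquad(y=0,1).
\end{equation}
The pressure equation $\Delta p=2\det\nabla u$ reads
\begin{equation}\label{p}
\begin{split}
\e^2p_{ss}+p_{yy}=-2\rho^{-2}\big[&\e^2(w_s-\ell_sw+\kappa q)^2\\
&+(q_s-\ell_sq-\e^2\kappa w)(w_y-\ell_sq-\e^2\kappa w)\big].
\end{split}
\end{equation}
Finally, the mean of \eqref{qe} is
\begin{equation}\label{mean}
R_t+\av N+p_b|_{y=1}=\av Z_s .
\end{equation}

A function is called \emph{invariant} if it is unchanged by $(s,t)\mapsto(s+2\pi/k,\Lambda^2t)$. We introduce the invariant weight and the cylinders
\begin{gather*}
\omega(s,t)=(1+10|t|e^{-2s})^{-3/4},\\
I_r(s_0,t_0)=\{|s-s_0|<r,\ t_0-r^2e^{2s_0}<t\le t_0\}.
\end{gather*}
For $r\le1$, the weight $\omega$ is comparable to a constant on each $I_r$. For functions of $(s,t)$ or $(s,y,t)$, define
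\begin{gather*}
\|F\|_\infty=\sup\frac{|F|}\omega,\qquad |F|_*=\sup\frac{|F|}{\omega^{1/2}},\\
\|F\|_r=\sup_z\frac1{\omega(z)}\Big(\frac1{|I_r(z)|}\int_{I_r(z)\times(0,1)}|F|^{30}\Big)^{1/30}.
\end{gather*}
Then
\begin{equation}\label{norms}
\|F\|_1\le C\|F\|_\e,\qquad \|F\|_\e\le C\e^{-1/10}\|F\|_1 .
\end{equation}
Write $\nabla_\e=(\e\partial_s,\partial_y)$. Let $X$ be the space of invariant $R(s,t)$, and $Y$ the space of invariant $w(s,y,t)$ vanishing at $y=0,1$, with the norms
\begin{gather*}
\|R\|_X=\|R\|_\infty+\|R_s\|_1+\sup_{r\le1,\ z'\in I_r(z)}\frac{|R(z')-R(z)|}{r^{1/2}\omega(z)},\\
\|w\|_Y=\|w\|_\e+\|\nabla_\e w\|_\e+\|\nabla_\e^2w\|_\e+\|\e^2e^{2s}w_t\|_\e .
\end{gather*}
The parabolic embedding theorem gives $\|w\|_\infty+\|\nabla_\e w\|_\infty\le C\|w\|_Y$, and $\nabla_\e w$ is locally H\"older continuous.

\begin{Prob}{SS}
Find $(R,w)\in X\times Y$ satisfying \eqref{w} and \eqref{mean}, where $q$ is given by \eqref{q} and $p$ by the Dirichlet problem \eqref{pb}--\eqref{p}.
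\end{Prob}

The pressure is the solution of at most exponential growth in $s$. We shall see in the proof of Lemma \ref{L:thin} that $\rho^2p$ and $\rho^2\nabla_\e p$ have finite $\|\cdot\|_\e$ norms.

\begin{Lem}\label{L:weak}
Let $U$ be the velocity given by a solution of Problem SS. Let $\chi'$ have compact support, and let $\chi=0$ for large $s$. For every smooth solenoidal $v$ with $v_\tau=0$ on $\partial\Sigma$ that vanishes near $0$,
\begin{equation}\label{weak}
\frac d{dt}(U^\chi,v)+a_0(U^\chi,v)+(\chi U\cdot\nabla U,v)=(F_\chi,v).
\end{equation}
Here $F_\chi$ is supported in $\{s\in\operatorname{supp}\chi'\}$, and its norm in $L^{30}(\Sigma\times(t-1,t))$ is at most $C(\chi,U)\,\omega(0,t)$.
\end{Lem}
\begin{proof}
The distribution $U_t+U\cdot\nabla U-\Delta U+\nabla p$ has no $e_s$ component by \eqref{w}, and zero divergence by \eqref{p}. Hence the difference of the two sides of \eqref{qe} does not depend on $y$. It vanishes by \eqref{mean}.

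The field $U^\chi$ and the pressure $\chi p+2\e^2\kappa\rho^{-2}\chi'W$ satisfy \eqref{pb}. They satisfy the momentum equation with convection term $\chi U\cdot\nabla U$, up to commutators. These commutators contain only $R$, $R_s$, $p$, $W_t$ and derivatives of $w$ in $(s,y)$ of order at most two; they form $F_\chi$. Now test with $v$ and use
\[
a_0(u,v)=\int\curl u\,\curl v-2\int_{\partial\Sigma}u_nv_n\dv n ,
\]
which holds for solenoidal fields with $u_\tau=v_\tau=0$.
\end{proof}
Taking $\chi=1$ on the support of $v$, we see that $U$ is a weak solution of \eqref{ns}--\eqref{lbcf} in $\Sigma$ with $f=g=0$.

\subsection{Main theorem}
\begin{Thm}\label{T:ss}
There is $k\ge1$ such that, for all sufficiently small $\e$, Problem SS has a solution with $\inf_sR(s,0)>0$. Its velocity satisfies $\Lambda U(\Lambda x,\Lambda^2t)=U(x,t)$. For $t<0$ it is continuous in $t$ with values in $H^1(\Sigma_j)$, and
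\begin{equation}\label{Ub}
\|U(t)\|_{L^\infty(\Sigma_j)}+\|\nabla U(t)\|_{L^2(\Sigma_j)}\le C\Lambda^{-j}\big(1+|t|\Lambda^{-2j}\big)^{-3/4}\qquad(j\in\mathbb Z).
\end{equation}
Moreover $\|U(t)\|_{L^2(\Sigma_j)}\ge c>0$ whenever $\Lambda^{2j}\ge C|t|$.
\end{Thm}

\subsection{Reduced problem}
Put $\beta(R)=R/(e^R-1)$ and
\[
Q(R)=\beta-R\beta'=\frac{(R/2)^2}{\sinh^2(R/2)}\in(0,1].
\]
For $\e=0$, equation \eqref{w} becomes $-w_{yy}+Rw_y=\vt'R^2$. Its solution is
\[
w_0[R]=\vt'R\Big(y-\frac{e^{Ry}-1}{e^R-1}\Big),\qquad \av{w_0}=\vt'\Big(\frac R2-1+\beta(R)\Big).
\]
By \eqref{geo}, the formal limit of $h^2$ times \eqref{mean} is
\begin{equation}\label{lim}
h^2R_t+2\av{w_0}R_s-(\av{w_0}R)_s+\tfrac12\vt''R^2+2\vt''R-R_{ss}+2\vt'R_s=0 .
\end{equation}
We denote the left side by $\cN(R)$. Inserting $\av{w_0}$ gives
\begin{align}
\cN(R)&=h^2R_t-R_{ss}+\vt'(1+Q)R_s+(3-\beta)\vt''R\notag\\
&=h^2R_t-\big(R_s-\vt'(3-\beta)R\big)_s-2\vt'(1-\beta)R_s .\label{div}
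\end{align}

We split $\cN$ into an operator obeying the maximum principle and a nonnegative source. For a given $\hat R$, write $\hat\beta=\beta(\hat R)$, $\hat Q=Q(\hat R)$, and set
\begin{gather*}
c(\hat R)=2\vt'^2(1-\hat Q)+k|1-\hat\beta|-\vt''(1-\hat\beta),\\
\cL_{\hat R}R=h^2R_t-R_{ss}+\vt'(1+\hat Q)R_s+\big[(3-\hat\beta)\vt''+c(\hat R)\big]R,\\
\cP_{\hat R}w=\e^2\rho^2w_t-\e^2w_{ss}-w_{yy}+\hat Rw_y .
\end{gather*}
Then $\cN(R)=\cL_RR-c(R)R$. Since $|\vt''|\le k/2$, we have $0\le c(\hat R)\le C|\hat R|$ for bounded $\hat R$.

\begin{Lem}\label{L:lin}
Let $\hat R$ be continuous and invariant with $|\hat R|\le b$, and let the data below be invariant with finite norms.

{\rm(i)} The equation $\cL_{\hat R}R=F_0+\partial_sF_1$ has a unique solution in $X$, and $\|R\|_X\le C(\|F_0\|_1+\|F_1\|_1)$. Here $C=C(b,k)$, and $C$ is absolute if $\hat R=0$. If $F_1=0$ and $F_0\ge-\eta\omega$ with $\eta\ge0$, then $R\ge-C\eta\omega$. Also $\cL_{\hat R}^{-1}\omega\ge\omega/C$.

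{\rm(ii)} For small $\e$, the equation $\cP_{\hat R}w=F$ has a unique solution in $Y$, and $\|w\|_Y\le C(b,k)\|F\|_\e$.
\end{Lem}
\begin{proof}
(i) A computation gives
\[
h^{-2}\cL_{\hat R}(h^2G)=h^2G_t-G_{ss}-\vt'(3-\hat Q)G_s+k|1-\hat\beta|G .
\]
Take $G=e^{-2s}\omega$, and put $z=\omega^{4/3}\in(0,1]$ and $\mu=(1+3z)/2$. Then
\[
G_s=-\mu G,\qquad G_{ss}\le\mu^2G,\qquad h^2G_t\ge\frac{15z}{2e}G .
\]
Since $\vt'(3-\hat Q)\ge1$, the function $\phi=h^2e^{-2s}\omega\asymp\omega$ satisfies
\[
\frac14\le\frac{15z}{2e}+\frac14-\frac{9z^2}4\le\frac{\cL_{\hat R}\phi}\phi\le C .
\]
So $R/\phi$ solves an equation with principal part $h^2\partial_t-\partial_s^2$, bounded drift, and zero-order coefficient in $[\frac14,C]$. The bounds are absolute if $\hat R=0$.

For a small fixed $\gamma>0$, the function
\[
\Psi=\cosh\big(\gamma(s-s_0)\big)\Big(1+\frac{t_0-t}{e^{2s}+e^{2s_0}}\Big)^\gamma
\]
is a supersolution of this equation. It equals $1$ at $z_0=(s_0,t_0)$, and it is at least $4$ on the parabolic boundary of $I_L(z_0)$ if $L$ is a large constant. On $I_L(z_0)$, subtract from $R/\phi$ the solution with zero boundary values. The local theory and the maximum principle give
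\[
|R/\phi|(z_0)\le C(\|F_0\|_1+\|F_1\|_1)+\tfrac14\sup|R/\phi| .
\]
This bounds $\|R\|_\infty$, and the local theory then bounds $\|R\|_X$. The same estimate holds for Dirichlet problems on an exhausting sequence of rectangles, which yields existence. Invariance follows from uniqueness. The lower bounds follow by comparison with multiples of $\phi$.

(ii) Repeat the argument on the cylinders $I_{L\e}\times(0,1)$, replacing $s-s_0$ and $t_0-t$ in $\Psi$ by $(s-s_0)/\e$ and $(t_0-t)/\e^2$. The barrier is now $\phi=\omega\,(e^{2(b+1)}-e^{(b+1)y})$, for which $\cP_{\hat R}\phi\ge\omega(1-C\e^2)$.
\end{proof}

Next we show that the reduced equation has no large nonnegative solutions, even with an added source. We begin with its average as $k\to\infty$. Let
\[
\psi(R)=\tfrac14(1-\beta)(3-\beta)R .
\]
On $[0,\infty)$ this function is increasing and satisfies $\psi\le R$. It behaves like $R^2/4$ at zero and like $3R/4$ at infinity.

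\begin{Lem}\label{L:ode}
There is an absolute constant $b_0$ with the following property. Write $\omega=\omega(s,-1)$. Suppose that $\mu\ge0$, that $R\ge0$, that $R/\omega$ is bounded on $\R$, and that
\begin{equation}\label{ode}
R''-\lambda R'+\psi(R)+\mu\omega=0,\qquad \lambda=1+Q(R)+\tfrac12e^{2s}.
\end{equation}
Then $R\le b_0\omega^{1/2}$.
\end{Lem}
\begin{proof}
All constants in this proof are absolute, and we may assume $R\not\equiv0$. Since $R$ is bounded,
\begin{equation}\label{R'}
R'(s)=\int_s^\infty e^{-\int_s^{s'}\lambda}\big(\psi(R)+\mu\omega\big)(s')\,ds' .
\end{equation}
Thus $R$ is positive and increasing, and
\begin{equation}\label{low}
R'\ge c\big(\psi(R)+\mu\omega\big)\qquad(s\le0).
\end{equation}
The function $z=R'/R$ satisfies $z'\le-z^2+\lambda z-\psi(R)/R$.

Choose $R_1$ so that $Q\le\frac18$ and $\psi(R)/R\ge\frac12$ for $R\ge R_1$. Where $s\le-1$ and $R\ge R_1$, we have
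\[
z'\le-z^2+\tfrac54z-\tfrac12\le-c(1+z^2).
\]
This is possible only on an interval of bounded length. Hence $R(s_1)\le R_1$ for an absolute $s_1\le-1$. Integrating \eqref{low} over $(s_1-1,s_1)$ gives $\mu\le C$.

Also $z(s)\le\sup_{(-\infty,s]}\lambda$, for otherwise $z$ would blow up to the left of $s$. It follows that $R(1)\le C$. By \eqref{R'}, $R'\le2e^{-2s}(R(\infty)+\mu)$. Integrating over $(1,\infty)$ gives $R(\infty)\le C$.

Now \eqref{low} gives $R'\ge cR^2$, and so $R\le C/|s|$, for $s<0$. Therefore $\lambda\ge\frac74$ and $\psi(R)\le R/4$ to the left of an absolute point $s_2$. There the function $v=e^{-s}R$ satisfies
\[
-v''+(\lambda-2)v'+\tfrac12v\le\mu\omega e^{-s}\le C,
\]
and it tends to zero at $-\infty$. The maximum principle gives $v\le C$. Hence $R\le C\min(1,e^s)\le C\omega^{1/2}$.
\end{proof}

\begin{Prop}\label{P:large}
Let $b=4b_0$. If $k$ is large, there are no $\mu\ge0$ and $R\in X$ with
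\[
R\ge0,\qquad b/2\le|R|_*\le b,\qquad \cN(R)=\mu\omega .
\]
\end{Prop}
\begin{proof}
Suppose that such pairs $(\mu,R)$ exist along a sequence $k\to\infty$. Regard \eqref{div} as a linear equation for $R$. Its coefficients are bounded uniformly in $k$, because $\vt''$ does not appear.

The numbers $\mu$ are bounded. Otherwise, along a subsequence, $R/\mu\to0$ uniformly. Caccioppoli's inequality would then give $R_s/\mu\to0$ in $L^2_{\rm loc}$, and the equation would give $\omega=0$.

By the local theory, $R_s$ is bounded in $L^{30}$ on the cylinders $I_1$ with the weight $\omega^{1/2}$. We have $0\le1-\beta(R)\le\frac b2\omega^{1/2}$ and
\[
\cL_0R=\mu\omega+2\vt'(1-\beta)R_s-\big(\vt'(1-\beta)R\big)_s .
\]
So Lemma \ref{L:lin}(i) bounds $\|R\|_X$ uniformly in $k$. Along a subsequence, $\mu$ converges and $R$ converges locally uniformly. The limit satisfies $|R|_*\ge b/2$, since $R/\omega^{1/2}\le C\omega^{1/2}$ and the set $\{\omega\ge c\}$ is compact modulo the invariance. Since the period $2\pi/k$ tends to zero, the limit is unchanged by $(s,t)\mapsto(s+a,e^{2a}t)$ for every $a$.

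It remains to identify its equation. Put $F=R_s-\vt'(3-\beta)R$, and let $J$ be a primitive of $2(1-\beta)$. Then
\[
h^2R_t=F_s+\vt'J'(R)R_s+\mu\omega .
\]
For fixed $k$, $R$ is locally in $W^{2,1}_{30}$. Multiply by $(\vt-s)J'(R)\chi$, where $\chi(s,t)$ is a test function. Integrate by parts, using $J'(R)R_t=\partial_tJ(R)$ and $|\vt-s|\le1/2k$. This gives
\[
\iint(\vt'-1)FJ'(R)\chi=O(1/k).
\]
Since $\vt'\rightharpoonup1$ and $\vt'^2\rightharpoonup\frac98$, it follows that
\[
\vt'J'R_s=\vt'J'F+\vt'^2J'(3-\beta)R\ \rightharpoonup\ J'R_s+\tfrac18J'(3-\beta)R .
\]
The limit therefore solves $e^{2s}R_t=R_{ss}-(1+Q)R_s+\psi(R)+\mu\omega$. At $t=-1$, self-similarity gives $R_t=R_s/2$, and we obtain \eqref{ode}. Lemma \ref{L:ode} yields $|R|_*\le b_0<b/2$, a contradiction.
\end{proof}

\subsection{Proof of existence}
From now on $b$ and $k$ are fixed as in Proposition \ref{P:large}. Define $F(R,w)$ and $E(R,w)$ by requiring that \eqref{w} and $h^2$ times \eqref{mean} take the form
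\[
\cP_Rw=\vt'R^2+F(R,w),\qquad \cN(R)=E(R,w).
\]

\begin{Lem}\label{L:thin}
For each $M$ there are $M'$ and $C$ such that the following holds for small $\e$. Let $\|R\|_X\le M$, $|R|\le b$ and $\|\hat w\|_Y\le M'$, and put $w=\cP_R^{-1}(\vt'R^2+F(R,\hat w))$. Then $\|w\|_Y\le M'$, and
\[
E(R,w)=F_0+\partial_sF_1\qquad\text{with}\qquad\|F_0\|_1+\|F_1\|_1\le C\e^{1/2}.
\]
\end{Lem}
\begin{proof}
For the moment let $M'$ be arbitrary, and let $\hat q,\hat p$ correspond to $(R,\hat w)$. By \eqref{q} and \eqref{norms},
\[
\|\hat q-R\|_\infty\le C\e,\qquad \|\hat q_s\|_\e\le C\e^{-1/10}.
\]
Hence the bracket in \eqref{p} has $\|\cdot\|_\e$ norm at most $C\e^{-1/10}$. Also $\|\rho^2\hat p_b\|_\e+\|\rho^2\nabla_\e\hat p_b\|_\e\le C$.

In the variables $(s/\e,y)$, the difference $\hat p-\hat p_b$ solves a Poisson equation in the unit strip with zero boundary values. The $W^{1,30}$ estimate for this problem holds with the weight $e^{-|s-s_0|/\e}$, because $1$ is less than the first Dirichlet frequency $\pi$. This weight absorbs the variation in $s$ of $\rho$, of $\omega$ and of the time scale $e^{2s}$. Integrating in time, we obtain
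\[
\|\rho^2\hat p\|_\e+\|\rho^2\nabla_\e\hat p\|_\e\le C\e^{-1/10}.
\]
So the term $\e^2\rho^2\hat p_s$ of $F(R,\hat w)$ is $O(\e^{9/10})$. Its other terms are $O(\e)$, by \eqref{w} and \eqref{geo}. Thus $\|F(R,\hat w)\|_\e\le C\e^{9/10}$.

Let $R^\flat(s,t)$ be a smooth average of $R$ over $I_\e(s,t)$. The H\"older bound in $X$ gives
\[
|R^\flat-R|+\e|R^\flat_s|+\e^2|R^\flat_{ss}|+\e^2e^{2s}|R^\flat_t|\le C\e^{1/2}\omega .
\]
Therefore $w^\flat=w_0[R^\flat]$ satisfies $\|\cP_Rw^\flat-\vt'R^2\|_\infty\le C\e^{1/2}$. Moreover $\|w^\flat\|_Y\le C_1$, with $C_1$ depending on $M$ but not on $M'$. Lemma \ref{L:lin}(ii) gives $\|w-w^\flat\|_Y\le C\e^{1/2}$. We may thus take $M'=C_1+1$, and
\begin{equation}\label{close}
\|w-w_0[R]\|_\infty+\|\e^2w_{ss}\|_\e\le C\e^{1/2}.
\end{equation}

Now let $q$ correspond to $(R,w)$, and write $h^2\rho^{-2}=1+\e^2\eta$, where $\eta$ and its derivatives are bounded. Since $\av q=R$ and $\av{w_y}=0$,
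\begin{align*}
h^2\av Z_s&=R_{ss}-2\vt'R_s+\e^2(\partial_s-2\vt')\av{\eta(q_s-w_y)},\\
h^2\av N&=\big\langle(1+\e^2\eta)\big(2wq_s-(wq)_s-\kappa(q^2+\e^2w^2)\big)\big\rangle .
\end{align*}
By \eqref{close}, both $wq_s-w_0R_s$ and $wq-w_0R$ are $O(\e^{1/2})$ in $\|\cdot\|_1$. Also $\|h^2p_b|_{y=1}-2\vt''R\|_\infty\le C\e$. Comparing with \eqref{lim}, and leaving the derivative of $wq$ in divergence form, we obtain the assertion on $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ss}]
We apply the Schauder-Tychonoff theorem, with the amplitude as an additional unknown. Constants denoted by $C_0$ depend only on $b$ and $k$. Let $0<a<b$ and $M$ be chosen below, and let $K$ be the set of triples $(\hat R,\hat w,m)$ with
\[
\|\hat R\|_X\le M,\quad |\hat R|_*\le b,\quad \hat R\ge-\e^{1/3}\omega,\quad \|\hat w\|_Y\le M',\quad a\le m\le b .
\]
This set is convex, and it is compact for locally uniform convergence. Given a point of $K$, define $w$ by Lemma \ref{L:thin} with $R=\hat R$, and put
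\[
\tilde R=\cL_{\hat R}^{-1}\big(c(\hat R)\hat R+E(\hat R,w)\big),\qquad \varphi=\cL_{\hat R}^{-1}\omega .
\]
We have $-C_0\e^{2/3}\omega\le c(\hat R)\hat R\le C_0|\hat R|_*^2\,\omega$. Lemmas \ref{L:lin} and \ref{L:thin} therefore give, for small $\e$,
\begin{equation}\label{tR}
\|\tilde R\|_X\le C_0|\hat R|_*^2+C\e^{1/2},\qquad \tilde R\ge-\e^{1/3}\omega .
\end{equation}
They also give $\varphi\ge\omega/C_0$ and $\|\varphi\|_X\le C_0$. We map $(\hat R,\hat w,m)$ to $(R,w,m')$, where
\[
R=\frac{m\,\tilde R}{\max(m,|\tilde R|_*)}+\big(m-|\tilde R|_*\big)_+\frac{\varphi}{|\varphi|_*}
\]
and $m'$ is the point of $[a,b]$ nearest to $2m-|\tilde R|_*$. Then $|R|_*\le m$ and $\|R\|_X\le C_0+C\e^{1/2}$. Choose $M$ larger than this $C_0$, and choose $a$ so that $C_0a<\frac12$ in \eqref{tR}. For small $\e$, the set $K$ is mapped into itself.

The map is continuous. Indeed, along a convergent sequence in $K$, the functions $\hat R,\hat w,\nabla_\e\hat w$ converge locally uniformly, and the remaining derivatives converge weakly. Every product in the equations contains at most one weakly convergent factor, and the linear problems are uniquely solvable. The norm $|\cdot|_*$ is continuous on bounded subsets of $X$, as in the proof of Proposition \ref{P:large}. Hence there is a fixed point $(R,w,m)$.

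If $|\tilde R|_*>m$, then $m=a$ and $|R|_*=a$. By \eqref{tR} we get $|\tilde R|_*<a$ for small $\e$, which is absurd.

If $|\tilde R|_*<m$, then $m=b$ and $R=\tilde R+\mu\varphi$, with $\mu=(b-|\tilde R|_*)/|\varphi|_*\in[0,C_0]$. Thus $\cN(R)=E(R,w)+\mu\omega$. Since $\varphi\ge0$ and $\tilde R\ge-\e^{1/3}\omega$,
\[
|R|_*\ge\max\big(|\tilde R|_*,\,b-|\tilde R|_*\big)-\e^{1/3}\ge b/2-\e^{1/3}.
\]
If this case occurred along a sequence $\e\to0$, a limit of these $R$ would contradict Proposition \ref{P:large}.

So $|\tilde R|_*=m$ for small $\e$. Then $R=\tilde R$, and $(R,w)$ solves Problem SS with $|R|_*\ge a$.

Any limit of these solutions as $\e\to0$ is a nonzero, nonnegative, invariant solution of $\cN(R)=0$. By the strong maximum principle it is positive for all $s$ and all $t\le0$. Since $R(\cdot,0)$ is periodic, $\inf_sR(s,0)>0$ for small $\e$. Fix such an $\e$. The H\"older bound gives $R(s,t)\ge c$ for $e^{2s}\ge C|t|$. The last assertion of the theorem follows, because $\int_{\Sigma_j}|U|^2\ge\e^{-1}\int R^2\,ds$, the latter integral being over the corresponding period.

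By scaling, it suffices to prove \eqref{Ub} for $j=0$. The bound for $U$ follows from the definitions of $X$ and $Y$. Next take $\chi$ compactly supported and equal to $1$ on $\Sigma_0$. By \eqref{weak} and Lemma \ref{L:korn}(iii), $U^\chi$ solves the Stokes problem in $\Sigma$ with a force whose norm in $L^{30}(t-1,t;L^{4/3})$ is at most $C\omega(0,t)$. Multiply by a cutoff in time and apply Duhamel's formula with \eqref{sm}. This shows that $U^\chi$ is continuous in $V(\Sigma)$, with norm at most $C\omega(0,t)$.
\end{proof}

\section{Navier-Stokes Problem with LBCF}
\subsection{Weak formulation}
Throughout this section $\Sigma$ and $U$ are as in Theorem \ref{T:ss}, and $\Omega$ is admissible. We write $V=V(\Omega)$ and $H=H(\Omega)$. We assume, for some $T_0>0$, that
\begin{equation}\label{data}
f\in H^1(0,T_0;L^2(\Omega)^2),\qquad 0\le g\in H^1(0,T_0;L^2(\Gamma_1)).
\end{equation}
The case of main interest is $f=0$ with $g$ a positive constant.

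\begin{Prob}{LBCF}
Find $u\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and $\xi\in L^2(\Gamma_1\times(0,T))$ such that $u(0)=u_0$, such that $|\xi|\le g$ and $\xi u_n=g|u_n|$ a.e., and such that
\begin{equation}\label{W}
\frac d{dt}(u,v)+a_0(u,v)+a_1(u,u,v)+\int_{\Gamma_1}\xi v_n=(f,v)\qquad(\forall v\in V).
\end{equation}
\end{Prob}

The multiplier $\xi$ stands for $-\sigma_n$. When $u'\in L^2$, testing with $v-u$ gives the variational inequality of \cite[Section 4]{Kas}:
\[
(u',v-u)+a_0(u,v-u)+a_1(u,u,v-u)+\int_{\Gamma_1}g(|v_n|-|u_n|)\ge(f,v-u).
\]

\subsection{Main theorem. Proof of uniqueness}
\begin{Thm}\label{T:main}
Let $\Omega$ be admissible and assume \eqref{data}. For every sufficiently small $T>0$ there is $u_0\in V\cap C^\infty(\overline\Omega)^2$, vanishing near the origin, with the following properties.

{\rm(i)} Problem LBCF has a unique solution $u$ on every interval $(0,T')$ with $T'<T$, and
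\[
u\in C([0,T);V),\qquad u'\in L^\infty_{\rm loc}((0,T);H)\cap L^2_{\rm loc}((0,T);V).
\]

{\rm(ii)} As $t\uparrow T$,
\[
\|u(t)\|_{L^2(\Omega)}^2\asymp\log\frac1{T-t},\qquad\|\nabla u(t)\|_{L^2(\Omega)}\asymp(T-t)^{-1/2}.
\]
In particular, Problem LBCF has no solution on $(0,T)$.
\end{Thm}

\begin{Rem}
On compact subintervals of $(0,T)$, $u$ is a strong solution in the class of \cite{Kas}. We do not claim that $u_0$ satisfies the compatibility and no-leak conditions imposed there.
\end{Rem}

\begin{Prop}\label{P:uniq}
The velocity in Problem LBCF is unique.
\end{Prop}
\begin{proof}
Let $d=u_1-u_2$ be the difference of two solutions. Then $d\in L^2(V)\cap L^4(L^4)$ and $d'\in L^2(V')+L^{4/3}(L^{4/3})$, so $d$ may be used as a test function. The friction term is nonnegative by monotonicity. By Lemma \ref{L:korn}(ii),
\begin{equation}\label{diff}
|a_1(d,u_1,d)|+|a_1(u_2,d,d)|\le\tfrac14a_0(d,d)+C\big(\|\nabla u_1\|_{L^2}^2+\|u_2\|_{L^4}^4\big)\|d\|_{L^2}^2 .
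\end{equation}
The last coefficient is integrable in time, and Gronwall's inequality gives $d=0$.
\end{proof}

\subsection{Linearized problem}
We shift time so that blow-up occurs at $t=0$. Fix $\chi$, equal to $1$ near $s=-\infty$, such that $u_a=U^\chi$ is supported in the disc where $\Omega=\Sigma$. Summing \eqref{Ub} over the cells gives
\[
|t|^{1/4}\|U(t)\|_{L^4(\Sigma)}+|t|^{1/2}\|\nabla U(t)\|_{L^2(\Sigma)}\le C .
\]
The same bound holds for $u_a$. For $t$ in $J=[-\Lambda^2,-1]$, the contribution of $\{|x|>r\}$ to these norms of $U$ tends to zero uniformly as $r\to\infty$. By Lemmas \ref{L:weak} and \ref{L:korn}(iii),
\begin{equation}\label{ua}
u_a'+Au_a+u_a\cdot\nabla u_a=F_a\ \text{ in }V',\qquad F_a\in L^{30}(\Omega\times(-1,0))^2 .
\end{equation}

For $0<\delta<\frac14$, let $\cG$ be the space of $G:(-\infty,0)\to L^{4/3}(\R^2)^2$ for which the first of the following norms is finite:
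\begin{gather*}
\|G\|_\cG=\sup_t|t|^{3/4-\delta}\|G(t)\|_{L^{4/3}},\\
\|v\|_\cW=\sup_t\big(|t|^{1/4-\delta}\|v(t)\|_{L^4}+|t|^{1/2-\delta}\|\nabla v(t)\|_{L^2}\big).
\end{gather*}
Put $S_DG(t)=\int_{-\infty}^te^{-(t-t')A_D}G(t')\,dt'$. By \eqref{sm}, $\|S_DG\|_\cW\le C\|G\|_\cG$. Hence the operators
\[
\cK_\Sigma G=U\cdot\nabla S_\Sigma G+S_\Sigma G\cdot\nabla U,\qquad
\cK_\Omega G=u_a\cdot\nabla S_\Omega G+S_\Omega G\cdot\nabla u_a,
\]
with values extended by zero, are bounded on $\cG$.

\begin{Lem}\label{L:comp}
Let either $D_i=\Sigma$ for all $i$, or $D_i=\lambda_i\Omega$ with $\lambda_i\to\infty$ through powers of $\Lambda$. Suppose that $G_i=0$ for $t<t_1$, and that $G_i\rightharpoonup G$ weakly-$*$ in $L^\infty(t_1,-1;L^{4/3})$. Then $S_{D_i}G_i\to S_\Sigma G$ in $C(J;H^1(\Sigma\cap B_r))$ for every $r$.
\end{Lem}
\begin{proof}
By \eqref{sm}, the fields $v_i=S_{D_i}G_i$ are bounded and uniformly H\"older continuous in time with values in $H^1(D_i)$. Moreover $\|A^{5/8}v_i(t)\|_{L^2}\le C$. Any local weak limit $v$ belongs to $L^\infty(V(\Sigma))$. By Lemma \ref{L:korn}(iii) it solves the Stokes problem with force $G$, so $v=S_\Sigma G$.

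Fix $t$ and put $d_i=v_i(t)-v(t)$. Let $\eta(s)\ge0$ be a cutoff equal to $1$ on $\Sigma\cap B_{2r}$ and to $0$ for large $s$. Then $d_i^\eta$ is bounded in $H^1$ and tends to zero in $L^2$. Therefore $a_0(v,d_i^\eta)\to0$, and
\[
|a_0(v_i,d_i^\eta)|\le\|A^{5/8}v_i\|_{L^2}\|d_i^\eta\|_{L^2}^{1/4}\|A^{1/2}d_i^\eta\|_{L^2}^{3/4}\to0 .
\]
Subtracting and using \eqref{cut}, we find $\int\eta|e(d_i)|^2\to0$. Korn's inequality gives convergence in $H^1(\Sigma\cap B_r)$. It is uniform in $t$ by equicontinuity.
\end{proof}

\begin{Prop}\label{P:inv}
{\rm(i)} There is $\delta\in(0,\frac14)$ such that $I+\cK_\Sigma$ has a bounded inverse on $\cG$.

{\rm(ii)} The norm of $\mathbf 1_{\{t>-T\}}(\cK_\Omega-\cK_\Sigma)$ on $\cG$ tends to zero as $T\to0$.
\end{Prop}
\begin{proof}
(i) Identify $G$ with the sequence
\[
G_j(x,t)=\Lambda^{-3j}G(\Lambda^{-j}x,\Lambda^{-2j}t)\qquad(t\in J,\ j\in\mathbb Z)
\]
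in $\mathcal E=L^\infty(J;L^{4/3})$. Then $\|G\|_\cG\asymp\sup_j\Lambda^{2\delta j}\|G_j\|_{\mathcal E}$. The self-similarity of $U$ and $\Sigma$ gives
\[
(\cK_\Sigma G)_j=\sum_{i\ge0}K_iG_{j-i},
\]
with operators $K_i$ on $\mathcal E$ that do not depend on $j$ or $\delta$. By \eqref{sm}, $\|K_i\|\le C\Lambda^{-i/2}$. Each $K_i$ is compact, by Lemma \ref{L:comp} and the decay of $U$.

Thus $K(z)=\sum K_iz^i$ is a holomorphic family of compact operators for $|z|<\Lambda^{1/2}$. The operator $I+K(0)$ is invertible, since $K_0$ is a Volterra operator with a weakly singular kernel. By the analytic Fredholm theorem, $I+K(z)$ is invertible outside a discrete set. Choose $\delta\in(0,\frac14)$ so that the circle $|z|=\Lambda^{2\delta}$ avoids this set. Near that circle the inverse has a Laurent series $\sum_{i\in\mathbb Z}L_iz^i$, and $\sum\|L_i\|\Lambda^{2\delta i}<\infty$. Convolution with $(L_i)$ is the required inverse.

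(ii) Otherwise there are times $t_i\to0$ and $G_i$ in the unit ball of $\cG$ such that
\[
|t_i|^{3/4-\delta}\|(\cK_\Omega-\cK_\Sigma)G_i(t_i)\|_{L^{4/3}}\ge c>0 .
\]
Rescale by powers $\lambda_i$ of $\Lambda$ so that $t_i\in J$, and renormalize $G_i$. Then $\Omega$ becomes $\lambda_i\Omega$. The rescaled $u_a$ converges to $U$ in $L^4$, and its gradient converges in $L^2$, uniformly on $J$. By \eqref{sm}, the part of $G_i$ in $\{t<t_1\}$ contributes at most $C|t_1|^{\delta-1/4}$ to either operator when $|t_1|$ is large. For the remaining part, pass to a weakly-$*$ convergent subsequence. Lemma \ref{L:comp} and the decay of $U$ show that both operators then have the same limit. This is a contradiction.
\end{proof}

\subsection{Proof of existence}
Fix $\delta$ as in Proposition \ref{P:inv}, and let $T\le\min(1,T_0)$. We regard $f$ and $g$ as given on $(-T,0)$, and take the norm $\|\cdot\|_\cW$ over this interval. Constants below do not depend on $T$.

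\emph{Step 1: prescribed boundary stress.}
Let $\Xi=\{\xi\in L^2(\Gamma_1\times(-T,0))\mid|\xi|\le g\}$, with the weak topology. For $\xi\in\Xi$, let $z_\xi$ solve
\[
z'+Az=f-F_a-\xi n,\qquad z(-T)=0,
\]
where $\xi n$ denotes the functional $v\mapsto\int_{\Gamma_1}\xi v_n$. By \eqref{sm}, $z_\xi$ is bounded in $L^\infty(D(A^{5/8}))$ and uniformly H\"older continuous in $V$. The embedding $D(A^{5/8})\subset V$ is compact. Hence $\xi\mapsto z_\xi$ is continuous from $\Xi$ to $C([-T,0];V)$, and $\|z_\xi\|_\cW\le CT^{1/4-\delta}$.

The next correction serves to make the initial velocity smooth. For fixed $T$, the map $G\mapsto S_\Omega G(-T)$ is compact from $\cG$ to $V$, again by \eqref{sm}. By Lemma \ref{L:korn}(iii), we can choose an orthogonal projection $\Pi$ of $V$ onto a finite-dimensional space of smooth fields vanishing near $0$, such that
\[
y_G(t)=e^{-(t+T)A}(\Pi-I)\big(u_a(-T)+S_\Omega G(-T)\big)
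\]
satisfies $\|y_0\|_\cW\le T$ and $\|y_G-y_0\|_\cW\le T\|G\|_\cG$.

We look for a solution on $(-T,0)$ of the form
\[
u=u_a+v,\qquad v=z_\xi+y_G+S_\Omega G .
\]
Then $u(-T)$ lies in the range of $\Pi$. By \eqref{ua}, equation \eqref{W} holds provided that
\begin{equation}\label{G}
G+\cK_\Omega G=\mathcal R(G,\xi):=-u_a\cdot\nabla(z_\xi+y_G)-(z_\xi+y_G)\cdot\nabla u_a-v\cdot\nabla v
\end{equation}
for $t>-T$. Nothing is required for $t<-T$, where the values of $G$ only select the initial velocity. It therefore suffices to solve
\[
G=(I+\cK_\Sigma)^{-1}\mathbf 1_{\{t>-T\}}\big[(\cK_\Sigma-\cK_\Omega)G+\mathcal R(G,\xi)\big].
\]
We have $\|\mathbf 1_{\{t>-T\}}\,v_1\cdot\nabla v_2\|_\cG\le T^\delta\|v_1\|_\cW\|v_2\|_\cW$. Together with Proposition \ref{P:inv} and the bounds for $z_\xi$ and $y_G$, this shows that for small $T$ the right side is a contraction of the unit ball of $\cG$, uniformly in $\xi$. We obtain a solution $u_\xi$ of \eqref{W}. For every $t_1<0$, it depends continuously on $\xi\in\Xi$ as an element of $C([-T,t_1];V)$.

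\emph{Step 2: the friction law.}
Assign to $\xi$ the set of all $\xi'\in\Xi$ such that $\xi'(u_\xi)_n=g|(u_\xi)_n|$ a.e. This set is nonempty and convex. The graph of the assignment is closed, because the traces of $u_\xi$ converge strongly when $\xi$ converges weakly. As $\Xi$ is compact and convex, the Kakutani-Fan-Glicksberg theorem gives a fixed point $\xi$. The pair $(u_\xi,\xi)$ solves Problem LBCF on $(-T,t_1)$ for every $t_1<0$. We write $u=u_\xi$.

\emph{Step 3: regularity in time.}
On a compact subinterval of $(-T,0)$, $u$ is bounded in $V$. By \eqref{W}, $u'$ is then bounded in $V'$. Let $d=u(\cdot+\eta)-u$, and let $f_\eta$ and $g_\eta$ be the corresponding differences of the data. The friction term tested with $d$ is at least $-\int_{\Gamma_1}|g_\eta||d_n|$. So \eqref{diff} gives
\[
\frac d{dt}\|d\|_{L^2}^2+a_0(d,d)\le C\big(\|d\|_{L^2}^2+\|f_\eta\|_{L^2}^2+\|g_\eta\|_{L^2(\Gamma_1)}^2\big).
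\]
Multiply by the square of a cutoff in time, and use $\|d\|_{L^2}^2\le\|d\|_V\|d\|_{V'}\le C\eta\|d\|_V$. By \eqref{data}, $d/\eta$ is locally bounded in $L^\infty(H)\cap L^2(V)$, uniformly in $\eta$. With Proposition \ref{P:uniq}, this proves part (i).

\emph{Step 4: blow-up.}
We have $\|\nabla v(t)\|_{L^2}\le C|t|^{\delta-1/2}$. The norm $\|v(t)\|_{L^2}$ stays bounded as $t\to0$. This is clear for $z_\xi$ and $y_G$. For $S_\Omega G$, the times $t'<-1$ give a bounded contribution in $L^4(\Omega)$, while the others contribute at most
\[
C\int_{-1}^t(t-t')^{-1/4}|t'|^{\delta-3/4}\,dt'\le C .
\]
On the other hand, Theorem \ref{T:ss} gives $\|U(t)\|_{L^2(\Sigma_j)}\asymp1$ on each cell with $\Lambda^{2j}\ge C|t|$. The smaller cells have bounded total energy by \eqref{Ub}. Hence $\|u_a(t)\|_{L^2}^2\asymp\log(1/|t|)$. Lemma \ref{L:korn}(i), applied to the smallest cell with $\Lambda^{2j}\ge C|t|$, gives $\|\nabla u_a(t)\|_{L^2}\asymp|t|^{-1/2}$. Thus $u_a$ dominates $v$ in both norms. This proves the rates in (ii). The last assertion follows from uniqueness, and the proof of Theorem \ref{T:main} is complete. \qed

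\section{Concluding Remarks}
Theorem \ref{T:main} has the following consequence for smooth domains.

\begin{Cor}
Let $f=0$, let $g\ge0$ be constant, and let $\Omega,T,u_0$ be as in Theorem \ref{T:main}. Let $\Omega_i$ be smooth domains that agree with $\Omega$ outside $B_{1/i}$ and have the same wall $\Gamma_0$. For each $M$ and all large $i$, Problem LBCF in $\Omega_i$ with initial velocity $u_0$ has no solution with $\|u\|_{L^\infty(0,T;H^1(\Omega_i))}\le M$.
\end{Cor}
\begin{proof}
Suppose that such solutions $(u_i,\xi_i)$ exist along a subsequence. For $v\in V$ vanishing near $0$, the functions $(u_i(t),v)$ are uniformly Lipschitz in $t$ by \eqref{W}. By Lemma \ref{L:korn}(iii), a further subsequence of $u_i(t)$ converges for every $t$, weakly in $H^1$ away from $0$. The convergence is then strong in $L^4$ and for the traces, again away from $0$. We may also assume that $\xi_i$ converges weakly there. The limit solves Problem LBCF in $\Omega$ on $(0,T)$, contrary to Theorem \ref{T:main}.
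\end{proof}

Rounding off the vertex at the scales $\Lambda^{-j}$ gives such domains with uniformly bounded Lipschitz character. Hence no argument that sees the domain only through its Korn, Sobolev and trace constants can give a global a priori estimate for LBCF. This is in contrast with the slip condition of friction type, for which the two-dimensional energy estimates close globally \cite{Kas}.

Two questions remain open here. The first is whether unforced blow-up occurs in a fixed smooth domain with a no-slip wall. A natural approach would be to look for an analogue of Theorem \ref{T:ss} in the half-plane, where there is no small parameter. The second is the stability of the singularity: our initial velocity is selected by the construction, and we do not claim that nearby data blow up.

\end{document}
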